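\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title{Action minimizing choreographies of the $n$-body problem\\ at every angular velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barutello and Terracini proved that the rotating regular polygon minimizes the action among the simple choreographies of $n$ equal masses in $\RR^d$, for every potential $1/r^\alpha$. We study the same problem in a uniformly rotating frame. If the frame has no simple frequency, we prove that the minimizers are rigid motions for every $n$, every $\alpha>0$ and all non-integer angular velocities, and we determine them. If the frame turns about an axis of $\RR^3$, a polygon with winding number $k$ is a minimizer exactly when the angular velocity $\omega$ lies in an interval around $k$. We estimate this interval for all $n$, and compute it exactly for each $k\ge2$ when $n$ is large. Finally, for $\alpha\ge1$, any non-integer $\omega>4/3$ and large $n$, the minimizers are neither rigid nor planar. The value $4/3$ is optimal.
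\end{abstract}

{\bf Subj-class:} Dynamical Systems, Variational Methods.

{\bf MSC-class:} 70F10, 70G75, 37C80.

\section{Introduction}
Since the figure eight of Chenciner and Montgomery \cite{CM}, minimization under symmetry constraints has been a main source of periodic solutions of the $n$-body problem. General theorems exclude collisions \cite{M,C,FT}, but they do not say what the minimizers are. For simple choreographies in an inertial frame the answer was found by Barutello and Terracini \cite{BT}: the minimizer is the rotating regular $n$-gon. Our purpose is to extend their theorem to rotating frames, and to find where the extension stops.

Consider $n\ge2$ unit masses in $\RR^d$, $d\geq 2$, attracting each other with potential $1/r^\alpha$, $\alpha>0$. Let $\Omega$ be an antisymmetric matrix and $\tau=2\pi/n$. A \emph{simple choreography in the frame $\Omega$} is a motion
\begin{equation}\label{chor}
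q_j(t)=e^{-\Omega t}x(t+j\tau),\qquad j=0,\dots,n-1,
\end{equation}
with $x$ a $2\pi$-periodic loop. Write $\Delta_hx(t)=x(t+h\tau)-x(t)$. The solutions of this form are the critical points of
\[
\cA_\Omega(x)=\frac12\int_0^{2\pi}|\dot x-\Omega x|^2dt+\frac12\sum_{h=1}^{n-1}\int_0^{2\pi}\frac{dt}{|\Delta_hx|^\alpha}
\]
on the set
\[
\Lambda=\{x\in H^1_{2\pi}(\RR,\RR^d):\ \Delta_hx(t)\ne0\ \text{ for all } t \text{ and } h=1,\dots,n-1\}.
\]
As in \cite{BT}, to have coercivity we assume throughout that $\Omega$ is \emph{non-resonant}: its non-zero eigenvalues $\pm i\omega$ have $\omega\notin\ZZ$. A loop is \emph{rigid} if every $|\Delta_hx|$ is constant. Put $\theta_h=\pi h/n$. The main theorem is the following.

\begin{theorem}\label{T1}
Suppose that every non-zero eigenvalue of $\Omega$ is multiple. Then, for all $n\ge 2$ and $\alpha>0$, every minimizer of $\cA_\Omega$ on $\Lambda$ is rigid, hence a relative equilibrium.

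If $\RR^d=\CC^p$, $p\ge2$, and $\Omega=i\omega$ with $k<\omega<k+1$, $k\in\ZZ$, the minimizers are exactly the loops
\[
x(t)=Ae^{ikt}+Be^{i(k+1)t},\qquad A,B\in\CC^p,\quad A\cdot\bar B=0,
\]
for which $(|A|^2,|B|^2)$ minimizes, on $u,v\geq0$, the convex function
\[
(\omega-k)^2u+(k+1-\omega)^2v+\sum_{h=1}^{n-1}\big(4u\sin^2k\theta_h+4v\sin^2(k+1)\theta_h\big)^{-\alpha/2}.
\]
The minimum point is unique unless $2\omega$ is an odd multiple of $n$.
\end{theorem}

The case $\Omega=0$ is \cite[Theorem 1]{BT}. Its proof rests on a supporting quadratic form for the potential. Chenciner and F\'ejoz \cite{CF} turned that method into a sufficient condition for a given relative equilibrium to be a minimizer. We use the same method. The new ingredient is that the two Fourier modes adjacent to $\omega$ control all the others (Lemma \ref{two}), so that the method gives the exact minimum for every $\omega$.

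The hypothesis of Theorem \ref{T1} fails when the frame turns in a single plane with angular velocity $\omega$, as it must if $d\le3$. Here \cite{BT} proves that a polygon is the minimizer for $\omega\in(0,4/3)\setminus\{1\}$, and for $\omega$ near an integer $k$ coprime to $n$. That paper also reports numerical evidence that, near half-integers and for large $n$, the minimizers are neither rigid nor planar. Set
\begin{equation}\label{rho}
\rho^2=\sum_{h=1}^{n-1}\frac{\sin^2\theta_h}{|\sin k\theta_h|^{\alpha+2}}\Big/\sum_{h=1}^{n-1}\frac1{\sin^\alpha\theta_h}.
\end{equation}
For $\alpha=1$ and $d=3$, Sakaguchi \cite{S} recently showed that the polygon with winding number $k$ is a \emph{local} minimizer when $|\omega-k|<1/\rho$. In $\RR^3$ we obtain the following global results, with analogues in the plane.
\begin{itemize}
\item[(i)] For every $n$, this polygon is a minimizer exactly on an interval around $k$, whose endpoints are at distance between $1/(\rho+2)$ and $1/\rho$ from $k$. Outside these intervals no minimizer is rigid (Theorem \ref{T2}).
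\item[(ii)] For each $k\ge2$ and large $n$, the polygon is a minimizer \emph{if and only if} $|\omega-k|\le1/\rho$ (Theorem \ref{T3}). This goes beyond the range of the method of \cite{BT,CF}.
\item[(iii)] If $\alpha\ge1$, $\omega>4/3$ and $n$ is large, the minimizers are not rigid and lie in no plane (Theorem \ref{T4}). So the numerical observation of \cite{BT} holds, the value $4/3$ is optimal, and the hypothesis of Theorem \ref{T1} cannot be dropped.
\end{itemize}

Sections \ref{s2}--\ref{s4} prepare the proof of Theorem \ref{T1}, which is completed in Section \ref{s5}. Section \ref{s6} treats rotations in one plane for arbitrary $n$, and Section \ref{s7} treats large $n$. The last section collects consequences and says what remains open.

\section{Preliminaries}\label{s2}
Let $\beta=\alpha/2$. We write $\av f$ for the mean of $f$ over a period, and $\|f\|_p=\av{|f|^p}^{1/p}$. Sums over $h$ run from $1$ to $n-1$. Then $\cA_\Omega=\pi(K+U)$, where
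\[
K(x)=\av{|\dot x-\Omega x|^2},\qquad U(x)=\sum_h\av{|\Delta_hx|^{-\alpha}}.
\]
On Fourier modes,
\begin{equation}\label{four}
\Delta_he^{imt}=2i\sin(m\theta_h)\,e^{im(t+\theta_h)}.
\end{equation}

We use two published results.
\begin{itemize}
\item[(a)] For $d\ge2$ and $\alpha>0$, a path minimizing the $n$-body action with fixed ends has no collision at interior times (\cite{M,C} for $\alpha=1$, \cite{FT} in general).
\item[(b)] A solution with constant mutual distances and centre of mass at rest is a relative equilibrium, that is, a uniform rotation in an even-dimensional subspace \cite{AC}.
\end{itemize}
By non-resonance, $K$ controls the $H^1$ norm modulo constants in $\ker\Omega$. Hence $\cA_\Omega$ has a minimizer in $H^1_{2\pi}$. The motion (\ref{chor}) then minimizes with fixed ends on every interval of length $\tau$. By (a), the minimum is attained in $\Lambda$.

Let $k$ be coprime to $n$. The numbers $|\sin k\theta_h|$ are a permutation of the numbers $\sin\theta_h$. We define $S=\sum_h\sin^{-\alpha}\theta_h$ and
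\[
\EE f=\frac1S\sum_h\frac{f(h)}{|\sin k\theta_h|^{\alpha}},\qquad
\sigma_j(h)=\frac{\sin(k+j)\theta_h}{\sin k\theta_h},\qquad
\tilde\sigma_j(h)=\frac{\sin j\theta_h}{\sin k\theta_h}.
\]
Thus $\EE$ is an average over $h$, and $\rho^2=\EE\tilde\sigma_1^2$. Put $\rho_\pm^2=\EE\sigma_{\pm1}^2$. We have
\begin{equation}\label{sig}
\sigma_{\pm1}=\cos\theta_h\pm\sin\theta_h\cot k\theta_h,\qquad \sigma_1\sigma_{-1}=1-\tilde\sigma_1^2 .
\end{equation}
Since $|\sigma_{\pm1}|\le1+|\tilde\sigma_1|$, we also have $\rho_\pm\le\rho+1$.

\section{Some inequalities}\label{s3}
\begin{lemma}\label{two}
Given $\mu_h>0$, let $N(m)=(\sum_h\mu_h\sin^2m\theta_h)^{1/2}$ for $m\in\ZZ$. Then $N$ is even and subadditive. If $k\in\ZZ$, $k<\omega<k+1$ and
\[
N(k)\le\omega-k,\qquad N(k+1)\le k+1-\omega,
\]
then $N(1)<1$, and $N(m)<|m-\omega|$ for all $m\ne k,k+1$.
\end{lemma}
\begin{proof}
Subadditivity follows from $|\sin(a+b)|\le|\sin a|+|\sin b|$ and Minkowski's inequality. Hence $N(1)\le N(k)+N(k+1)\le1$. If $n$ divides $k$ or $k+1$, the corresponding value of $N$ is zero, so the second inequality is strict. Otherwise $\sin\theta_1<|\sin k\theta_1|+|\sin(k+1)\theta_1|$, so the first is strict. For $j\ge1$ we obtain
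\[
N(k+1+j)\le N(k+1)+jN(1)<k+1+j-\omega,
\]
and in the same way $N(k-j)<\omega-k+j$.
\end{proof}

\begin{lemma}\label{F}
The function $F(u)=(1+u)^{-\beta}-1+\beta u$ is convex on $u>-1$. With $\kappa=\beta(\beta+1)/2$ and suitable $c,\kappa'>0$,
\[
F(u)\ge c\min(u^2,|u|),\qquad F(u)\ge\kappa u^2-\kappa'u^3 .
\]
\end{lemma}
\begin{proof}
We have $F(0)=F'(0)=0$ and $F''>0$, which gives the first bound. The second is Taylor's formula, since $F^{(4)}>0$.
\end{proof}

The next lemma compares a polygon with a ring of smaller polygons.

\begin{lemma}\label{ring}
Let $\RR^d=\CC$ and $\Omega=i\omega$. Suppose that the distance $\eps_0$ from $\omega$ to the integers coprime to $n$ exceeds $1$. Then some $y\in\Lambda$ satisfies $K(y)<\eps_0^2$ and $U(y)\le U(e^{it})$.
\end{lemma}
\begin{proof}
Let $m$ and $m'=m\pm1$ be the integers adjacent to $\omega$, with $\delta=|\omega-m|\le1/2$. Neither is coprime to $n$. So $\eps_0\ge1+\delta$, and $n\nmid m$. Hence $g=\gcd(m,n)$ and $n'=n/g$ are both at least $2$. Take
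\[
y=be^{imt}+ae^{im't},\qquad a=\sin\frac{\pi}{2n'},\quad b=1+\frac1{\cos(\pi/2n')}.
\]
Then $K(y)\le(1+\sqrt2)^2\delta^2+\frac12(1-\delta)^2<(1+\delta)^2$. It remains to find a permutation $h\mapsto h^*$ of the non-zero residues modulo $n$ with $|\Delta_hy|\ge2|\sin\theta_{h^*}|$. Below, $j$ ranges over the integers in $(-g/2,g/2]$.

If $h=jn'$ with $j\ne0$, take $h^*=j$. The ratio $\sin(\phi/n')/\sin\phi$ increases on $(0,\pi/2]$, so
\[
|\Delta_hy|=2a|\sin(\pi j/g)|\ge2|\sin(\pi j/n)|.
\]
For each $l=1,\dots,n'-1$ there are $g$ values of $h$ with $(m/g)h\equiv l \pmod{n'}$. Match them with the $g$ values $h^*=lg+j$. Since $(b-1)\sin(\pi/n')=2a$,
\[
\tfrac12|\Delta_hy|\ge b\sin\frac{\pi l}{n'}-a\ge\sin\frac{\pi l}{n'}+a\ge|\sin\theta_{h^*}|.\qedhere
\]
\end{proof}

\section{A convex problem}\label{s4}
Let $\Omega\ne0$. Decompose $\RR^d=W_0\oplus W_1\oplus\dots\oplus W_s$ orthogonally, where $W_0=\ker\Omega$ and, for $a\ge1$, $W_a$ is a complex space on which $\Omega=i\omega_a$. The numbers $|\omega_a|$ are distinct, and we put $\omega_0=0$. Let $c_{a,m}$ be the Fourier coefficients of the $W_a$-component of a loop $x$.

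Let $I$ be the set of pairs $(a,m)$ with $a\ge1$ and $|m-\omega_a|<1$. There are two such pairs for each $a$. For $u\in[0,\infty)^I$ define
\[
r_h(u)^2=4\sum_Iu_{a,m}\sin^2m\theta_h,\qquad
\Phi(u)=\sum_I(m-\omega_a)^2u_{a,m}+\sum_hr_h(u)^{-\alpha}.
\]
The function $\Phi$ is convex, lower semicontinuous and coercive. It is finite at interior points, because $\sin m\theta_h$ and $\sin(m+1)\theta_h$ do not vanish together. So it has a minimum.

\begin{proposition}\label{P}
Every $x\in\Lambda$ satisfies $\cA_\Omega(x)\ge\pi\min\Phi$. Equality holds if and only if $x$ is rigid, $c_{a,m}=0$ outside $I\cup\{(0,0)\}$, and $(|c_{a,m}|^2)_I$ minimizes $\Phi$.
\end{proposition}
\begin{proof}
Let $u$ minimize $\Phi$. Put $r_h=r_h(u)>0$ and define $N$ with the weights $\mu_h=4\beta r_h^{-\alpha-2}$. Then $\partial\Phi/\partial u_{a,m}=(m-\omega_a)^2-N(m)^2$. This derivative is non-negative, and it vanishes if $u_{a,m}>0$. Therefore
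\[
\Phi(u)=\sum_IN(m)^2u_{a,m}+\sum_hr_h^{-\alpha}=(1+\beta)\sum_hr_h^{-\alpha}.
\]
By strict convexity,
\[
|\Delta_hx|^{-\alpha}\ge(1+\beta)r_h^{-\alpha}-\beta r_h^{-\alpha-2}|\Delta_hx|^2,
\]
with equality only where $|\Delta_hx|=r_h$. We average in $t$, sum over $h$ and use (\ref{four}):
\begin{equation}\label{main}
K(x)+U(x)\ge\Phi(u)+\sum_{a\ge0}\sum_{m\in\ZZ}\big((m-\omega_a)^2-N(m)^2\big)|c_{a,m}|^2 .
\end{equation}
The coefficients indexed by $I$ are non-negative. By Lemma \ref{two}, the other coefficients with $a\ge1$ are positive. So are those with $a=0$ and $m\ne0$, since $N(m)\le|m|N(1)<|m|$.

This proves the bound, and shows that equality forces $x$ to be rigid with no other modes. Every such loop has action $\pi\Phi((|c_{a,m}|^2)_I)$, and the proof is complete.
\end{proof}

\begin{corollary}\label{cor}
Suppose $s=1$ and $\omega_1=k+\eps$, with $k$ coprime to $n$ and $0<|\eps|<1$. A circle $Ae^{ikt}$, $A\in W_1$, of optimal radius has action $\pi\min\Phi$ if and only if
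\begin{equation}\label{relax}
-\frac1{1+\rho_-}\le\eps\le\frac1{1+\rho_+}.
\end{equation}
If these inequalities are strict, such circles are the only minimizers, up to translations in $W_0$.
\end{corollary}
\begin{proof}
Let $\eps>0$; the other case is symmetric. Form the weights $\mu_h$ at the point $u=(|A|^2,0)$. They are proportional to $|\sin k\theta_h|^{-\alpha-2}$, and optimality of the radius means $N(k)=|\eps|$. Hence
\begin{equation}\label{N}
N(k+j)^2=\eps^2\EE\sigma_j^2,\qquad N(j)^2=\eps^2\EE\tilde\sigma_j^2 .
\end{equation}
By convexity, $u$ minimizes $\Phi$ exactly when $N(k+1)=\eps\rho_+\le1-\eps$. If this is strict, the mode $k+1$ has a positive coefficient in (\ref{main}).
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s5}
By \cite{BT} we may suppose $\Omega\ne0$. Let $u$ minimize $\Phi$. Each $W_a$, $a\ge1$, has complex dimension at least $2$. So we can choose pairwise Hermitian-orthogonal vectors $c_{a,m}\in W_a$, $(a,m)\in I$, with $|c_{a,m}|^2=u_{a,m}$. The loop $\sum_Ic_{a,m}e^{imt}$ has $|\Delta_hx|=r_h(u)$, so it attains equality in Proposition \ref{P}. Every minimizer therefore attains equality, and is rigid. By (b) it is a relative equilibrium.

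Now let $\Omega=i\omega$ on $\CC^p$. A minimizer has the form $Ae^{ikt}+Be^{i(k+1)t}$. The non-constant part of $|\Delta_hx|^2$ is
\[
8\sin k\theta_h\,\sin(k+1)\theta_h\,\re\big(B\cdot\bar A\,e^{i(t+\theta_h)}\big).
\]
If $n$ divides neither $k$ nor $k+1$, the case $h=1$ gives $A\cdot\bar B=0$. If $n$ divides one of them, the corresponding variable only increases $\Phi$, so $A=0$ or $B=0$.

By strict convexity, all minimum points of $\Phi$ have the same $r_h$. These determine $(u,v)$ unless the vectors $(\sin^2k\theta_h)_h$ and $(\sin^2(k+1)\theta_h)_h$ are linearly dependent. If one of them is zero, its variable vanishes and the other is determined. If not, both have sum $n/2$, so they are equal, and $h=1$ gives $n\mid2k+1$. In that case $u+v$ is determined, and the variable with the larger coefficient vanishes. The coefficients are equal only if $2\omega=2k+1$. \qed

\begin{remark}
Under the hypothesis of Theorem \ref{T1}, with $s=1$, condition (\ref{relax}) is thus necessary as well as sufficient for the polygon to be a minimizer.
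\end{remark}

\section{Minima in systems rotating in one plane}\label{s6}
From now on $\RR^d=\CC\times\RR^{d-2}$, $x=(y,z)$ and $\Omega x=(i\omega y,0)$. We write $\cA_\omega$ for the action, and call $y$ horizontal and $z$ vertical.

Let $k$ be coprime to $n$ and $\eps=\omega-k$. Let $P_k$ be the circle $(Re^{ikt},0)$ of optimal radius, $R^{\alpha+2}=\beta2^{-\alpha}S/\eps^2$. We identify loops that differ by a horizontal rotation or a vertical translation. The action of $P_k$ is $|\eps|^{2\alpha/(\alpha+2)}$ times a constant independent of $k$ and $\omega$.

Expand $y=\sum_jc_je^{i(k+j)t}$ and $z=\sum_jz_je^{ijt}$, and put
\[
w_h=\Big(\sum_jc_j\sigma_j(h)e^{ij(t+\theta_h)},\ \sum_jz_j\tilde\sigma_j(h)e^{ij(t+\theta_h)}\Big),\qquad u_h=|w_h|^2-1 .
\]
By (\ref{four}), $|w_h|=|\Delta_hx|/(2|\sin k\theta_h|)$. Therefore
\begin{equation}\label{G}
G(x):=\frac{\cA_\omega(Rx)-\cA_\omega(P_k)}{\pi R^2}=K(x)-\eps^2+\frac{\eps^2}\beta\big(\EE\av{|w_h|^{-\alpha}}-1\big),
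\end{equation}
and $P_k$ is a minimizer if and only if $G\ge0$ on $\Lambda$. With $N$ as in (\ref{N}), we can rewrite this as
\begin{equation}\label{GQ}
G=Q+\frac{\eps^2}\beta\EE\av{F(u_h)},\qquad Q=\sum_jq_j|c_j|^2+\sum_j\tilde q_j|z_j|^2,
\end{equation}
where $q_j=(j-\eps)^2-N(k+j)^2$ and $\tilde q_j=j^2-N(j)^2$. Note that $q_0=\tilde q_0=0$ and $\tilde q_{\pm1}=1-\eps^2\rho^2$.

We need two second variations. Vertical variations were used for this purpose in \cite{C,FT,CF,S}. For $x=(e^{ikt},se\cos t)$, with $e$ a unit vector, $G=\frac12\tilde q_1s^2+O(s^4)$. For $y=e^{ikt}(1+sae^{it}+sbe^{-it})$ and $z=0$, with $a,b$ real, $G=s^2H(a,b)+O(s^3)$, where
\begin{align}
H(a,b)&=q_1a^2+q_{-1}b^2+(\beta+1)\eps^2\,\EE(a\sigma_1+b\sigma_{-1})^2\label{H}\\
&=\big((1-\eps)^2+\beta\eps^2\rho_+^2\big)a^2+\big((1+\eps)^2+\beta\eps^2\rho_-^2\big)b^2-2(\beta+1)\eps^2(\rho^2-1)ab.\notag
\end{align}
The second line uses (\ref{sig}). Thus $H\ge0$ if and only if
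\begin{equation}\label{det}
\big((1-\eps)^2+\beta\eps^2\rho_+^2\big)\big((1+\eps)^2+\beta\eps^2\rho_-^2\big)\ge(\beta+1)^2\eps^4(\rho^2-1)^2 .
\end{equation}
Again by (\ref{sig}), $H(1,1)=2+2\eps^2(2+\alpha\EE\cos^2\theta_h-\rho^2)$. So $H\ge0$ implies
\begin{equation}\label{nec}
\eps^2(\rho^2-\alpha-2)\le1 .
\end{equation}

\begin{theorem}\label{T2}
For each $k$ coprime to $n$ there are $\eps_k^\pm\in(0,1]$ such that, for $\omega\notin\ZZ$, the polygon $P_k$ minimizes $\cA_\omega$ if and only if $-\eps_k^-\le\omega-k\le\eps_k^+$. They satisfy
\[
\frac1{\eps_k^\pm}\le1+\rho_\pm\le\rho+2,\qquad
\frac1{(\eps_k^\pm)^2}\ge\begin{cases}\rho^2&\text{if }d\ge3,\\ \rho^2-\alpha-2&\text{if }d=2.\end{cases}
\]
If $d\le3$, every rigid minimizer is one of the polygons $P_k$.
\end{theorem}
\begin{proof}
Let $|\eps|>1$. If an integer coprime to $n$ is closer to $\omega$ than $k$, its polygon has smaller action than $P_k$. If not, the loop $(Ry,0)$, with $y$ from Lemma \ref{ring}, has smaller action. So we may suppose $|\eps|<1$.

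In $G(x)/\eps^2$, for fixed $x$, the only term depending on $\eps$ is
\[
K(x)/\eps^2=\sum_j(j/\eps-1)^2|c_j|^2+\eps^{-2}\av{|\dot z|^2}.
\]
On each of $(-1,0)$ and $(0,1)$ it is continuous, and non-increasing in $|\eps|$. Hence the condition $G\ge0$ defines an interval of the stated form. The upper bound on $1/\eps_k^\pm$ is Corollary \ref{cor}. The lower bounds follow from $\tilde q_1\ge0$ and (\ref{nec}).

Finally let $d\le3$, and let $x$ be a rigid minimizer. The centre of mass of (\ref{chor}) is bounded, hence at rest. By (b), the bodies rotate uniformly in a plane. Their angular momentum is non-zero, since there are no equilibria. As $q_{j+1}(t)=e^{\Omega\tau}q_j(t+\tau)$, the centre of mass and the angular momentum are fixed by the non-trivial rotation $e^{\Omega\tau}$. So the plane is horizontal and centred on the axis. By periodicity $x=(Ae^{ikt},\text{const})$ with $k\in\ZZ$, and $k$ is coprime to $n$ because $x\in\Lambda$.
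\end{proof}

\section{Minima for a large number of bodies}\label{s7}
We first find the intervals of Theorem \ref{T2} exactly.

\begin{theorem}\label{T3}
Given $\alpha,\delta>0$, there is $n_0$ with the following property. Let $n\ge n_0$, let $kk'\equiv1\pmod n$, and suppose $|\sin(\pi k'/n)|\ge\delta$. Let $\omega=k+\eps\notin\ZZ$.
\begin{itemize}
\item[(i)] If $d\ge3$, then $P_k$ is a minimizer if and only if $|\eps|\le1/\rho$.
\item[(ii)] If $d=2$, then $P_k$ is a minimizer if and only if (\ref{det}) holds.
\end{itemize}
When $P_k$ is a minimizer, it is the only one.
\end{theorem}

\begin{remark}
Every fixed $k\ge2$ satisfies the hypothesis with $\delta=1/k$, for all $n$ coprime to $k$. Indeed $kk'=1+an$ with $k\nmid a$, so $\dist(k'/n,\ZZ)\ge1/(2k)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T3}]
Necessity was shown in Section \ref{s6}. We assume the stated condition and prove that $G(x)\le0$ forces $Rx=P_k$. Positive constants $c,C$, and those implied by $\asymp$ and $O$, depend only on $\alpha$ and $\delta$. The integer $n$ is large.

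\emph{Step 1: the coefficients.} Let $l=l(h)=\dist(kh,n\ZZ)$. Each value of $l$ occurs at most twice, and $2l/n\le|\sin k\theta_h|\le\pi l/n$. Hence $|\sigma_j|,|\tilde\sigma_j|\le n/(2l)$. Let $h_1\equiv k'$ and $h_2\equiv2k'$ modulo $n$, so that $l(h_1)=1$ and $l(h_2)=2$. Put $\phi=\theta_{h_1}$, so that $\sin\phi\ge\delta$.

The numerator in (\ref{rho}) is $\asymp n^{\alpha+2}$, and the term $h_1$ supplies at least a fixed fraction of it. As $S\le Cn^{\alpha+1}$, we get $\rho^2\ge cn$.

The form $H$ is non-negative in case (i) as well (for $\alpha=1$ compare \cite{S}). Indeed, by Cauchy--Schwarz the left side of (\ref{det}) is at least $(1-\eps^2+\beta\eps^2\rho_+\rho_-)^2$. Moreover $1-\eps^2\ge\eps^2(\rho^2-1)$, and $\rho_+\rho_-\ge\rho^2-1$ by (\ref{sig}).

So (\ref{nec}) holds, and it gives $|\eps|\le Cn^{-1/2}$ and $N(1)=|\eps|\rho\le1+C|\eps|$. If $|\eps|\rho\le1/2$, then (\ref{relax}) is strict and Corollary \ref{cor} concludes. Otherwise $\eps^2\asymp S/n^{\alpha+2}$, and therefore
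\[
\nu_h:=\frac{n^2\eps^2}{\beta S|\sin k\theta_h|^\alpha}\asymp l^{-\alpha}.
\]

For $|j|\ge2$, split $|j|$ into twos and at most one unit. This gives $|\sin j\phi|\le(1-c)|j|\sin\phi$. Since $|\sin j\theta_h|\le|j|\sin\theta_h$ for the other $h$, we obtain $N(j)\le(1-c)|j|N(1)$. Also $N(k+j)\le|\eps|+N(j)$ for every $j$. Hence
\[
q_j,\ \tilde q_j\ge cj^2\quad(|j|\ge2),\qquad q_{\pm1}\ge-C|\eps| .
\]
Moreover $\tilde q_{\pm1}\ge0$ if $d\ge3$.

\emph{Step 2: an a priori bound.} Let $G(x)\le0$. After a rotation, $c_0\ge0$. Put $\xi=c_0^2-1$ and
\[
X=n^2\sum_{|j|=1}(|c_j|^2+|z_j|^2),\qquad Y=n^2\sum_{|j|\ge2}j^2(|c_j|^2+|z_j|^2).
\]
Define $\lambda\ge0$ by $\lambda^2=\max\{0,-n^2(q_1|c_1|^2+q_{-1}|c_{-1}|^2)\}$. By (\ref{GQ}) and Step 1,
\begin{equation}\label{e1}
0\ge cY-\lambda^2+D,\qquad D=\sum_h\nu_h\av{F(u_h)},\qquad\lambda^2\le C|\eps|X .
\end{equation}
Parseval's identity and (\ref{sig}) give
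\begin{align*}
\av{u_{h_1}}&=\xi+\pi^{-2}X\sin^2\phi+O(X/n+Y),\\
\av{u_{h_2}}&=\xi+\pi^{-2}X\sin^2\phi\cos^2\phi+O(X/n+Y).
\end{align*}
Let $M=|\av{u_{h_1}}|+|\av{u_{h_2}}|$. Subtracting the two lines, we find
\begin{equation}\label{e2}
X+|\xi|\le C(M+Y).
\end{equation}
By Jensen's inequality and Lemma \ref{F}, $D\ge c\min(M^2,M)$. So (\ref{e1}) and (\ref{e2}) give $Y+\min(M^2,M)\le C|\eps|M$. It follows that $M,X,Y,|\xi|\le C|\eps|$. Since $|w_h-(c_0,0)|\le C\sqrt{X+Y}$ pointwise, we also have $\sup|u_h|\le C|\eps|^{1/2}$ for every $h$.

\emph{Step 3: the first harmonic.} Write $u_h=f_h+g_h$, where $f_h=2\re(b_he^{i(t+\theta_h)})$ is the first harmonic of $u_h$. Then
\[
b_h=c_0L_h+e_h,\qquad L_h=c_1\sigma_1(h)+\bar c_{-1}\sigma_{-1}(h).
\]
The remainder $e_h$ is a sum of products of coefficients with consecutive non-zero indices. One of the two indices has modulus at least $2$, so
\[
|e_h|\le Cl^{-2}\sqrt{Y(X+Y)}.
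\]
In particular $\sup f_h^2\le C(X+Y)$. As $\av{f_h^3}=0$,
\[
|\av{u_h^3}|\le3\sup|f_h|\,\|f_h\|_2\|g_h\|_2+C|\eps|^{1/2}\|g_h\|_2^2 .
\]
Lemma \ref{F} and Young's inequality now give
\[
\av{F(u_h)}\ge\kappa\big(1-C(X+Y)\big)\|f_h\|_2^2+\tfrac\kappa2\|g_h\|_2^2 .
\]
Here $\|f_h\|_2^2=2|b_h|^2$ and $\|g_h\|_2\ge|\av{u_h}|$. Hence
\begin{equation}\label{e3}
D\ge\big(1-C(X+Y)\big)\,2\kappa\sum_h\nu_h|b_h|^2+cM^2 .
\end{equation}

Apply $H\ge0$, in the form (\ref{H}), to the real and imaginary parts of $(c_1,\bar c_{-1})$. This yields $2\kappa\sum\nu_h|L_h|^2\ge\lambda^2$. Since $\sum\nu_hl^{-4}\le C$, Minkowski's inequality gives
\[
2\kappa\sum_h\nu_h|b_h|^2\ge(1+\xi)\lambda^2-C\lambda\sqrt{Y(X+Y)}.
\]
Let $T=M^2+Y$. Inserting this in (\ref{e3}) and (\ref{e1}), we obtain
\[
cT\le C(|\xi|+X+Y)\lambda^2+C\lambda\sqrt{Y(X+Y)}.
\]
By (\ref{e2}) and $Y\le1$, we have $|\xi|+X+Y\le C\sqrt T$, and so $\lambda^2\le C|\eps|\sqrt T$. The right side is therefore at most $C|\eps|^{1/2}T$. As $\eps$ is small, $T=0$. Thus $X=Y=\xi=0$, and $Rx=P_k$.
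\end{proof}

We now keep $\omega$ fixed while $n$ grows.

\begin{theorem}\label{T4}
Let $\alpha\ge1$, $d\in\{2,3\}$ and $\omega>0$, $\omega\notin\ZZ$. Put $\gamma=\min_{m\ge1}|\omega-m|/m$, and let $x_n$ minimize $\cA_\omega$ for $n$ bodies. As $n\to\infty$:
\begin{itemize}
\item[(i)] $\min\cA_\omega/\min\cA_0\to\gamma^{2\alpha/(\alpha+2)}$.
\item[(ii)] Up to rotations and vertical translations, every subsequence of $x_n/\|\dot x_n\|_2$ has a subsequence converging in $H^1$ to $(e^{imt}/m,0)$, where $m$ realizes $\gamma$.
\item[(iii)] If $\omega>4/3$ and $n$ is large, $x_n$ is not rigid. If moreover $d=3$, then $x_n$ is contained in no affine plane.
\end{itemize}
\end{theorem}
\begin{proof}
Constants now depend on $\alpha$ and $\omega$. Let $s_h=\dist(h\tau,2\pi\ZZ)$ and $\Sigma=\sum_hs_h^{-\alpha}$. Then $\Sigma\asymp n\log n$ if $\alpha=1$, and $\Sigma\asymp n^\alpha$ if $\alpha>1$. In particular $n=o(\Sigma)$, so $2^{-\alpha}S/\Sigma\to1$.

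The minimum of the action over the dilations of $x$ is a constant times $(K^\beta U)^{2/(\alpha+2)}$. Hence $x_n$ minimizes $J=K^\beta U/\Sigma$, and $K(x_n)=\beta U(x_n)$. Also $J(P_k)=|\omega-k|^\alpha(1+o(1))$, uniformly in $k$. For $\omega=0$, the minimum of $J$ tends to $1$ by \cite{BT}.

\emph{Step 1: lower bound.} We have $\av{|\Delta_hx|}\le s_h\|\dot x\|_1$, so $U\ge\Sigma\|\dot x\|_1^{-\alpha}$ by Jensen's inequality. Since $\gamma<1$, Parseval's identity gives $K\ge\gamma^2\|\dot x\|_2^2$. Thus
\begin{equation}\label{low}
J(x)\ge\big(K(x)^{1/2}/\|\dot x\|_1\big)^\alpha\ge\gamma^\alpha .
\end{equation}

\emph{Step 2: upper bound.} Let $m$ realize $\gamma$ and fix a small $\eta_0>0$. For $\eta\in[\eta_0,2\eta_0]$ consider the planar loop $y=e^{imt}+\eta e^{i(m+1)t}$. With $a_h=\sin m\theta_h$ and $a_h'=\sin(m+1)\theta_h$,
\[
|\Delta_hy|=2|a_h+\eta a_h'e^{i(t+\theta_h)}|.
\]
If $s_h\le\eta_0$, this is at least $(m-C\eta_0)s_h$.

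If $s_h>\eta_0$, then $|a_h|+|a_h'|\ge b:=\sin(\eta_0/2)$. When $|a_h'|<b/2$ we have $|\Delta_hy|\ge b/2$, and these $h$ contribute $O(n)$ to $U$. For each remaining $h$, discard those $\eta$ with $\big||a_h|-\eta|a_h'|\big|<b\eta_0/(8n)$. A set $E$ of measure at least $\eta_0/2$ survives. Use $\zeta=a_h+\eta a_h'e^{i(t+\theta_h)}$ as a variable in the plane. With constants depending also on $\eta_0$,
\[
\int_E\av{|\Delta_hy|^{-\alpha}}d\eta\le C\int_{c/n}^2r^{1-\alpha}dr=o(\Sigma/n).
\]
So for some $\eta\in E$ we have $y\in\Lambda$ and $U(y)\le\big((m-C\eta_0)^{-\alpha}+o(1)\big)\Sigma$. Since $K(y)\le(m-\omega)^2+C\eta_0^2$ and $\eta_0$ is arbitrary, $J(x_n)\to\gamma^\alpha$. This proves (i).

\emph{Step 3: convergence.} Let $V=\|\dot x_n\|_2$. By (\ref{low}), $K(x_n)/V^2\to\gamma^2$ and $\|\dot x_n\|_1/V\to1$. In the form $K-\gamma^2\|\dot x\|_2^2$, the $j$-th mode has coefficient at least $c(1+j^2)$. The exceptions are the vertical constant and the horizontal modes realizing $\gamma$, of which there are at most two.

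So, after vertical translations, $x_n/V$ converges in $H^1$ along a subsequence to a combination of these horizontal modes. The limit has $\|\dot x\|_1=\|\dot x\|_2=1$, hence constant speed, so only one mode is present. This proves (ii). From $K=\beta U$ and $J\asymp1$ we also get
\begin{equation}\label{V}
V^{\alpha+2}\asymp\Sigma .
\end{equation}

Now let $\omega>4/3$. Then $m\ge2$ and $\gamma<\dist(\omega,\ZZ)$. For large $n$, therefore, no $P_k$ is a minimizer, and $x_n$ is not rigid by Theorem \ref{T2}. It remains to exclude, for $d=3$, that $x_n=(y,z)$ lies in a plane along a subsequence as in (ii).

\emph{Step 4: the plane is horizontal.} Put $r_h(t)=|\Delta_hx_n(t)|$ and $\mathcal Lf=-\alpha\sum_hr_h^{-\alpha-2}\Delta_hf$. The equations of motion are
\begin{equation}\label{EL}
-\ddot y+2i\omega\dot y+\omega^2y=\mathcal Ly,\qquad-\ddot z=\mathcal Lz .
\end{equation}
By (ii) the plane is not vertical, so $z=\re(\bar Ay)+\text{const}$ with $A\in\CC$. Then (\ref{EL}) gives $\re\big(\bar A(2i\dot y+\omega y)\big)=0$. If $A\ne0$ for infinitely many $n$, we normalize $|A|=1$ in this identity and pass to the limit, obtaining $\omega=2m$. This is impossible, so we may take $z=0$.

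Minimality under vertical variations now gives, for every periodic $\Psi\in H^1$,
\[
\beta\sum_h\int_0^{2\pi}\frac{|\Delta_h\Psi|^2}{r_h^{\alpha+2}}\,dt\le\int_0^{2\pi}|\dot\Psi|^2dt .
\]
Adding two real inequalities, we may take $\Psi$ complex. Given $t_0$ and $0<L\le\pi/2$, let $\Psi=Le^{i\pi(t-t_0)/(2L)}$ for $|t-t_0|\le2L$, and $\Psi=-L$ on the rest of the period. Then $\int|\dot\Psi|^2=\pi^2L$, and $|\Delta_h\Psi(t)|\ge c\min(L,s_h)$ for $|t-t_0|\le L$. Hence
\begin{equation}\label{W}
\sum_h\min(L,s_h)^2\int_{t_0-L}^{t_0+L}r_h^{-\alpha-2}dt\le CL .
\end{equation}

\emph{Step 5: a modulus of continuity.} For $0<\ell\le\pi/2$, multiply (\ref{EL}) by $\psi=(\ell-|t-t_0|)_+$ and integrate. We have $\int\psi\mathcal Ly=\beta\sum_h\int r_h^{-\alpha-2}\Delta_h\psi\,\Delta_hy$. Also $|\Delta_h\psi|\le\min(\ell,s_h)$, and $\Delta_h\psi(t)$ vanishes unless $t$ or $t+h\tau$ is in the support of $\psi$. Therefore
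\[
|y(t_0+\ell)-2y(t_0)+y(t_0-\ell)|\le C\ell V+\alpha B(\ell),
\]
where
\[
B(\ell)=\sum_h\min(\ell,s_h)\int_{t_0-\ell}^{t_0+\ell}r_h^{-\alpha-1}dt .
\]

We claim that $B(\ell)\le C\ell V$. For $\ell<\tau$ we have $B(\ell)\le(\ell/\tau)B(\tau)$, so we may suppose $\ell\ge\tau$. We use H\"older's inequality, with exponents $\frac{\alpha+2}{\alpha+1}$ and $\alpha+2$, together with (\ref{W}). The terms with $s_h\le\ell$ contribute at most
\[
(C\ell)^{\frac{\alpha+1}{\alpha+2}}(2\ell\Sigma)^{\frac1{\alpha+2}}\le C\ell V .
\]
For $\ell\le L\le\pi/2$, there are at most $CnL$ terms with $L<s_h\le2L$. They contribute at most
\[
C\ell\,L^{-\frac{\alpha+1}{\alpha+2}}(nL\ell)^{\frac1{\alpha+2}}=C\ell\,(n\ell L^{-\alpha})^{\frac1{\alpha+2}}.
\]
Sum over $L=\pi/2$ and the values $L=2^j\ell<\pi/2$. The result is at most $C\ell(n\ell^{1-\alpha})^{1/(\alpha+2)}$. Since $n\ell^{1-\alpha}\le Cn^\alpha\le C\Sigma$, the claim follows from (\ref{V}).

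We apply Zygmund's classical doubling argument \cite{Z}. The bound on second differences gives
\[
\frac{|y(t+\ell)-y(t)|}{\ell}\le\frac{|y(t+2\ell)-y(t)|}{2\ell}+CV .
\]
Iterate until the step exceeds $\pi/2$, and use $\sup|y|\le CV$. We get $|y(t+\ell)-y(t)|\le CV\ell\log(2\pi/\ell)$. In particular
\begin{equation}\label{mod}
|y(t)-y(t')|\le CV\tau\log n\qquad\text{if }|t-t'|\le2\tau .
\end{equation}

\emph{Step 6: a crossing.} By (ii) we can write $y=e^\zeta$ with $\zeta$ continuous, $\zeta(t+2\pi)=\zeta(t)+2\pi im$, and $\im\zeta=mt+o(1)$ uniformly. An arc of $\zeta$ joins the two sides of the strip $\min\re\zeta\le\re w\le\max\re\zeta$. The curve $\zeta+2\pi i$ runs through this strip from $-i\infty$ to $+i\infty$, so it meets that arc. Hence $y(t_0+s)=y(t_0)$ for some $t_0$ and some $s=2\pi/m+o(1)$.

Choose $h$ with $|h\tau-s|\le\tau$. Because $m\ge2$, we have $s_h\ge\pi/m$ for large $n$. By (\ref{mod}), $r_h\le CV\tau\log n$ on $[t_0,t_0+\tau]$. So (\ref{W}), with $L=\pi/2$, gives $\tau(V\tau\log n)^{-\alpha-2}\le C$. By (\ref{V}) this implies
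\[
n^{\alpha+1}\le C\Sigma(\log n)^{\alpha+2}\le Cn^\alpha(\log n)^{\alpha+3},
\]
which is false for large $n$.
\end{proof}

\section{Further comments}\label{s8}
For $k=1$ we have $\rho=1$, $\rho_-=0$ and $\rho_+^2=4\EE\cos^2\theta_h<4$. Theorem \ref{T2} gives $\eps_1^-=1$ and $\eps_1^+>1/3$, which recovers the range of \cite{BT}. If $\alpha\ge1$ and $d\le3$, Theorem \ref{T4} shows that $\eps_1^+\to1/3$. Thus a non-integer $\omega>0$ has rigid minimizers for every $n$ if and only if $\omega\le4/3$.

If $\alpha<1$, then $S\le Cn$ and $\EE\sin^2\theta_h\ge n/(2S)$. So $\inf_n\eps_1^+>1/3$, and the restriction $\alpha\ge1$ in Theorem \ref{T4} is needed. The case $k=1$ also shows that the hypothesis on $k'$ in Theorem \ref{T3} cannot be removed, since the conclusion would give $\eps_1^+=1$.

A remark in \cite{BT} states that, for $4\le n\le9$ and all $\alpha$, the polygon $P_k$ is a minimizer whenever $0<|\omega-k|<1/2$. In $\RR^3$ this needs a restriction on $\alpha$. For $n=7$ and $k=2$, as $\alpha\to\infty$, we have $\rho\to1/(2\cos(3\pi/7))>2$. Theorem \ref{T2} then gives $\eps_2^\pm<1/2$.

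The description in dimensions $2$ and $3$ is not complete. When $n$ is small, or $k'/n$ is close to an integer, Theorem \ref{T2} bounds the endpoints $\eps_k^\pm$ but does not in general determine them. We also do not know whether the minimizers in $\RR^3$ become non-planar for large $n$ when $\alpha<1$.

\end{document}
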